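\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\val}{\mathtt{val}}
\newcommand{\MP}{\mathit{MP}}
\newcommand{\TP}{\mathit{TP}}
\newcommand{\PP}{\mathit{PP}}
\newcommand{\Safe}{\mathit{Safe}}
\newcommand{\risk}{\mathrm{risk}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Det}[1]{\mathrm{Det}(\mathrm{SC}+#1)}
\newcommand{\Rand}[1]{\mathrm{Rand}(\mathrm{SC}+#1)}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

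\title[Exact Memory Thresholds in Countable MDPs]{Exact Memory Thresholds for Mean Payoff and Total Payoff Objectives in Countable MDPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider countable Markov decision processes (MDPs) in which the player wants the $\liminf$ of the mean payoff, or of the total payoff, to be non-negative. Mayr and Munday showed that $\eps$-optimal strategies can be implemented with a step counter and an exact reward counter, but not with a step counter and finite memory. We determine how much memory is needed besides the step counter.

Let $w(n)$ be a nondecreasing bound on the number of memory modes at step $n$. For arbitrary real rewards and either objective, $O(w(n))$ modes suffice if and only if $\sum_n 1/w(n)<\infty$. For mean payoff with bounded rewards, they suffice if and only if $w(n)/\log\log n\to\infty$. The upper bounds are achieved by deterministic strategies, and the lower bounds hold for randomized ones. The second result settles the bounded-reward case left open by Mayr and Munday.
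\end{abstract}

\maketitle

\section{Introduction}

\para{Background.}
In a Markov decision process (MDP), a player and chance take turns in moving along the edges of a graph, and every edge carries a reward. If the graph is finite, then memoryless strategies are optimal for the mean payoff \cite{Put94}. If it is countably infinite, then optimal strategies may fail to exist, and even $\eps$-optimal ones may have to remember an unbounded amount of information. The \emph{strategy complexity} of an objective describes the memory and randomization that such strategies need.

\para{Payoff objectives and counters.}
Let $T_n$ be the sum of the first $n$ rewards of a run. The \emph{mean payoff objective} $\MP$ asks for $\liminf T_n/n\ge0$, and the \emph{total payoff objective} $\TP$ asks for $\liminf T_n\ge 0$. The player maximizes the probability of the objective.

Mayr and Munday \cite{MM23} proved that, for both objectives, it is enough to remember the pair $(n,T_n)$, that is, a \emph{step counter} (SC) and a \emph{reward counter}. They also proved that a step counter plus finite memory is not enough. These bounds match among the strategy classes considered there, but they are far apart in terms of size. At a given step the reward counter can take arbitrarily many values, even infinitely many. The lower bound excludes only a number of memory modes that grows more slowly than the iterated logarithm \cite[Remark~6.12]{MM23}. Moreover, the lower bound for $\MP$ relies on huge rewards, and the case of bounded rewards is posed as an open question \cite[Remark~6.9]{MM23}.

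\para{Our contribution.}
We close the gap and answer the question. Let $w$ be a nondecreasing function. Say that $w$ \emph{suffices} for a class of MDPs if, in every MDP of the class, good strategies can be implemented with a step counter and $O(w(n))$ memory modes at step $n$. Here ``good'' means either $\eps$-optimal for any given $\eps>0$, or optimal whenever an optimal strategy exists. Table~\ref{tab} characterizes the functions that suffice.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l||c|c|c|}\hline
Objective & Rewards & Strategies & $w$ suffices iff & Upper bound & Lower bound\\ \hline
$\MP$ & arbitrary & $\eps$-opt., opt. & $\sum_n 1/w(n)<\infty$ & \ref{thm:upper} & \ref{thm:lower}\\ \hline
$\MP$ & bounded & $\eps$-opt., opt. & $w(n)/\log\log n\to\infty$ & \ref{thm:bupper} & \ref{thm:blower}\\ \hline
$\TP$ & arbitrary & $\eps$-opt. & $\sum_n 1/w(n)<\infty$ & \ref{thm:upper} & \ref{thm:lower}\\ \hline
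$\TP$ & arbitrary & opt. & never & & \ref{prop:tpopt}\\ \hline
\end{tabular}
\medskip
\caption{Number of memory modes needed in addition to a step counter. The upper bounds use deterministic strategies and allow infinite branching and real rewards. The lower bounds apply to randomized strategies in finitely branching MDPs with integer rewards.}\label{tab}
\end{table}

For example, $n(\log n)^2$ modes suffice for $\MP$ in every countable MDP, while $n\log n$ modes do not. So the reward counter can always be replaced by $(1+o(1))\log_2 n$ bits, however large or finely graded the rewards are, and the leading constant is optimal. For bounded rewards the corresponding number is $(1+o(1))\log_2\log\log n$ bits. In particular, a step counter plus finite memory is insufficient for $\MP$ even with rewards in $\{-1,0,1\}$ and binary branching.

The two upper bounds compress the reward counter in different ways. For arbitrary rewards, we round it down according to the probability of winning that it still guarantees. For bounded rewards, we round it at random, and remove the randomness after a strategy has been chosen. Both thresholds are shown to be tight by one lemma (Lemma~\ref{lem:track}). It says that a process which never exceeds a random sum, and which has few values available at each step, falls behind the sum at a definite rate.

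\para{Related work.}
The closest work is \cite{MM23}. From it we take the approximation of $\liminf$ objectives by safety objectives, the theorem on point payoffs, and the pattern of the counterexamples: the player must repeat a random choice, too high an answer makes the payoff drop, and too low an answer increases a risk. The sequel \cite{MM22} concerns the $\limsup$ and $\liminf$ of the individual rewards. We know of no later improvement of the bounds of \cite{MM23} for $\MP$ or $\TP$.

Hansen, Ibsen-Jensen and Neyman \cite{HIN25} measure memory as we do. They show that $O(\log n)$ modes suffice for near-optimal play in finite concurrent stochastic games with long-run average payoff, using a counter with random updates. Such counters go back to Morris \cite{Mor78}; see \cite{NY20} for optimal bounds on approximate counting.

Two further ideas come from the theory of read-once branching programs. Merging counter values that have similar acceptance probabilities is due to Meka and Zuckerman \cite{MZ13}; see also \cite{GKM10}. Labeling a memory mode by the extreme sums that lead to it is used in Wang's lower bound for deterministic approximate counting \cite{Wan24}. That bound concerns the worst input, whereas we need a bound on an exponential moment of the error.

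\section{Preliminaries}

We write $\N=\{0,1,\dots\}$, $[k]=\{1,\dots,k\}$ and $u^+=\max(u,0)$. Logarithms without a base are natural.

\para{Markov decision processes.}
We use the model of \cite{MM23}. An MDP $\M$ has a countable set $S$ of states, each of which is either \emph{controlled} or \emph{random}. It has a transition relation in which every state has a successor, and a reward $r(s,s')\in\R$ for every transition. Each random state $s$ has a distribution $P(s)$ over its successors. A \emph{run} is an infinite path $s_0s_1\cdots$, and $s_n$ is its state at \emph{time} $n$. The step counter is \emph{implicit} in $\M$ if any two paths from the initial state to the same state have equal length.

A \emph{strategy} maps each finite path ending in a controlled state to a distribution over the successors of that state. A strategy $\sigma$ and an initial state $s$ induce a probability measure $\Pm_{s,\sigma}$ on runs. The \emph{value} of a measurable set of runs $\varphi$ is $\val_\varphi(s)=\sup_\sigma\Pm_{s,\sigma}(\varphi)$. A strategy is \emph{$\eps$-optimal} from $s$ if it attains at least $\val_\varphi(s)-\eps$, and \emph{optimal} if this holds with $\eps=0$.

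\para{Objectives.}
With $T_n=\sum_{i<n}r(s_i,s_{i+1})$, let
\[
\MP=\{\liminf T_n/n\ge0\},\qquad \TP=\{\liminf T_n\ge0\},\qquad \PP=\{\liminf r(s_n,s_{n+1})\ge0\}.
\]
Note that $\TP\subseteq\MP$. An objective is \emph{shift invariant} if membership in it is unaffected by adding or removing a finite prefix. This holds for $\MP$ and for the point payoff objective $\PP$, but not for $\TP$.

\para{Memory and strategies.}
A \emph{memory bound} is a nondecreasing function $w:\N\to\{1,2,\dots\}$. A strategy in $\Rand{w}$ is in some \emph{mode} $\mu\in[w(n)]$ at time $n$, starting in mode $1$. It is given by two tables of distributions. In a controlled state $s$, it draws the successor from a distribution indexed by $(n,s,\mu)$. After any transition $s\to s'$, it draws the next mode from a distribution indexed by $(n,s,\mu,s')$. It belongs to $\Det{w}$ if all these distributions are Dirac. We write $\Rand{O(w)}$ for the union of the classes $\Rand{Cw}$ over all integers $C\ge1$.

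A constant $w$ gives a step counter plus finite memory, and $w=1$ gives the \emph{Markov} strategies. A deterministic strategy that depends only on the current state is called \emph{MD}.

We use three published results.

\begin{thm}[{\cite[Theorem~3.10]{MM23}}]\label{thm:pp}
For every countable MDP, initial state and $\eps>0$, there is an $\eps$-optimal deterministic Markov strategy for $\PP$.
\end{thm}

\begin{thm}[{\cite[Theorem~7]{KMST21}, as stated in \cite[Theorem~3.2]{MM23}}]\label{thm:kmst}
Let $\varphi$ be shift invariant in a countable MDP. Suppose that every state has an $\eps$-optimal MD strategy for every $\eps>0$. Then some MD strategy is optimal from all states that have an optimal strategy.
\end{thm}

\begin{thm}[Freedman \cite{Fre75}]\label{thm:freedman}
Let $\xi_1,\dots,\xi_l$ be martingale differences with $|\xi_i|\le h$, whose conditional variances sum to at most $v$. For $a>0$, the probability that $\max_{j\le l}|\xi_1+\dots+\xi_j|\ge a$ is at most $2\exp\bigl(-a^2/(2(v+ha))\bigr)$.
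\end{thm}

\para{Two reductions.}
The first is a standard mixing argument. It shows that randomization is of no use once a step counter is present.

\begin{lem}\label{lem:derand}
For every $\sigma\in\Rand{w}$, initial state $s$ and objective $\varphi$, there is $\sigma'\in\Det{w}$ with $\Pm_{s,\sigma'}(\varphi)\ge\Pm_{s,\sigma}(\varphi)$.
\end{lem}

\begin{proof}
Sample each of the countably many table entries of $\sigma$ in advance, independently. Each outcome $\omega$ is a strategy $\sigma_\omega\in\Det{w}$. Since the entries are indexed by time, no run consults an entry twice. Hence $\Pm_{s,\sigma}(\varphi)=\E_\omega\,\Pm_{s,\sigma_\omega}(\varphi)$ holds when $\varphi$ is a cylinder, and by the $\pi$-$\lambda$ theorem it holds for all measurable $\varphi$. Some $\omega$ attains at least this average.
\end{proof}

\begin{lem}\label{lem:opt}
Let $\M$ be an MDP and $w$ a memory bound. Suppose that for all $s\in S$, $n\in\N$ and $\eps>0$, some strategy in $\Det{w(n+\cdot)}$ is $\eps$-optimal for $\MP$ from $s$. Then every state with an optimal strategy for $\MP$ has one in $\Det{w}$.
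\end{lem}

\begin{proof}
We build an MDP $\M'$ in which memory updates are moves of the player. Its main states are the triples $(s,n,\mu)$ with $\mu\in[w(n)]$, and such a state is controlled iff $s$ is. For every transition $s\to s'$ and every $\mu'\in[w(n+1)]$ there are transitions
\[
(s,n,\mu)\to(s,s',n,\mu)\to(s',n+1,\mu').
\]
The middle state is controlled, and the first transition has probability $P(s)(s')$ if $s$ is random. The objective in $\M'$ is that the first components of the main states form a run in $\MP$. It is shift invariant.

Strategies can be transferred in both directions without changing the distribution of the run in $\M$: in $\M'$ one can always choose mode $1$, and in $\M$ one can simulate the choice of modes internally. So $(s,n,\mu)$ has the value of $s$, and has an optimal strategy if $s$ does. Likewise $(s,s',n,\mu)$ has the value of $s'$.

Up to renaming the initial mode, the MD strategies from $(s,n,\mu)$ are the $\Det{w(n+\cdot)}$ strategies from $s$. Thus all main states have $\eps$-optimal MD strategies, and so do the middle states. Apply Theorem~\ref{thm:kmst} and start the resulting strategy in $(s,0,1)$.
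\end{proof}

\section{Arbitrary Rewards}\label{sec:arb}

\subsection{Upper Bounds}

Fix an MDP, an initial state $s_0$, an objective $\varphi\in\{\MP,\TP\}$ and a time $n_0\in\N$, where $n_0=0$ if $\varphi=\TP$. We ignore the rewards before time $n_0$. That is, we put $r_n=0$ for $n<n_0$ and $r_n=r$ otherwise, and let
\begin{equation}\label{eq:tprime}
T'_n=\sum_{i<n}r_i(s_i,s_{i+1}).
\end{equation}
As in \cite{MM23}, the first step is to pass to a safety objective.

\begin{lem}\label{lem:safe}
For every $\delta>0$ there are $b_0,b_1,\ldots\in\R\cup\{-\infty\}$, with $b_0=-\infty$, such that $\Safe=\{\forall n.\ T'_n\ge b_n\}$ satisfies $\Safe\subseteq\varphi$ and $\val_{\Safe}(s_0)\ge\val_\varphi(s_0)-2\delta$.
\end{lem}

\begin{proof}
Let $u_n=n$ if $\varphi=\MP$, and $u_n=1$ if $\varphi=\TP$. Then $\varphi=\{\liminf T'_n/u_n\ge0\}$. Take a $\delta$-optimal strategy $\sigma$. By continuity of measures, there are $0<l_1<l_2<\cdots$ with
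\[
\Pm_{s_0,\sigma}\bigl(\varphi\cap\{\exists n\ge l_i.\ T'_n<-u_n/i\}\bigr)\le\delta2^{-i}\qquad(i\ge1).
\]
Put $b_n=-\infty$ for $n<l_1$ and $b_n=-u_n/i$ for $l_i\le n<l_{i+1}$. Then $\Safe\subseteq\varphi$ and $\Pm_{s_0,\sigma}(\varphi\setminus\Safe)\le\delta$.
\end{proof}

We now keep a lower estimate of $T'_n$ in place of its exact value. Two estimates are merged if they promise almost the same probability of staying safe.

\begin{lem}\label{lem:round}
For every memory bound $w$ and $\delta>0$ there is $\sigma\in\Det{w}$ with
\[
\Pm_{s_0,\sigma}(\varphi)\ \ge\ \val_\varphi(s_0)-4\delta-\sum_{n>n_0}\frac1{w(n)}.
\]
\end{lem}

\begin{proof}
Take $(b_n)$ from Lemma~\ref{lem:safe}. Let $V_n(s,c)$ be the supremum, over all strategies from $s$, of the probability that the run $s'_0s'_1\cdots$ satisfies
\[
c+\sum_{i<k}r_{n+i}(s'_i,s'_{i+1})\ge b_{n+k}\qquad\text{for all }k\ge0.
\]
Then $V_0(s_0,0)=\val_{\Safe}(s_0)$, and $V_n(s,c)>0$ implies $c\ge b_n$. Conditioning on the first transition gives
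\begin{equation}\label{eq:bellman}
V_n(s,c)\le
\begin{cases}
\sup_{s\to s'}V_{n+1}(s',c+r_n(s,s'))&\text{if $s$ is controlled,}\\[2pt]
\sum_{s'}P(s)(s')\,V_{n+1}(s',c+r_n(s,s'))&\text{if $s$ is random.}
\end{cases}
\end{equation}

By induction on $n$ we define a process $(s_n,c_n)$ that may be \emph{abandoned} at some step and is \emph{alive} until then. It starts in $(s_0,0)$. At each time, only finitely many pairs are possible for the live process. Let $\delta_n=\delta2^{-n-1}$. The step from $n$ to $n+1$ has three parts.
\begin{enumerate}
\item \emph{Move.} For each possible pair $(s,c)$ with $s$ controlled, fix a successor $s'$ with $V_{n+1}(s',c+r_n(s,s'))\ge V_n(s,c)-\delta_n$. In random states follow $P$. This produces a pair $(s_{n+1},\tilde c)$, where $\tilde c=c_n+r_n(s_n,s_{n+1})$.
\item \emph{Truncate.} That pair has countably many possible values. Choose a finite set $F$ of pairs such that the probability of being alive at time $n$ with $(s_{n+1},\tilde c)\notin F$ is at most $\delta_n$. Abandon the process if the pair is outside $F$ or if $V_{n+1}(s_{n+1},\tilde c)=0$.
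\item \emph{Round.} Define the \emph{class} of a pair $(s,c)$ as $\lceil w(n+1)V_{n+1}(s,c)\rceil$. The class of a surviving pair lies in $[w(n+1)]$. If $n+1\le n_0$, put $c_{n+1}=\tilde c=0$. Otherwise let $c_{n+1}$ be the least $c$ such that $(s_{n+1},c)$ lies in $F$ and has the same class as $(s_{n+1},\tilde c)$.
\end{enumerate}

While the process is alive, $c_n$ is determined by $n$, $s_n$ and the class of $(s_n,c_n)$. Using the class as the mode (and mode $1$ at time $0$), we obtain table entries of a strategy $\sigma\in\Det{w}$ that follows the process until it is abandoned. The remaining entries are arbitrary.

Rounding never increases the counter, so $c_n\le T'_n$. For $n\ge1$ the live process has $V_n(s_n,c_n)>0$, so $c_n\ge b_n$. Hence every run that is never abandoned lies in $\Safe\subseteq\varphi$.

Let $v_n$ be the expectation of $V_n(s_n,c_n)$, counted as $0$ after abandonment. By \eqref{eq:bellman}, moving decreases this expectation by at most $\delta_n$. Truncating decreases it by at most $\delta_n$. Rounding decreases it by at most $1/w(n+1)$, and not at all if $n+1\le n_0$. The probability of being alive at time $n$ is at least $v_n$, and
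\[
v_n\ge \val_{\Safe}(s_0)-2\delta-\sum_{j>n_0}1/w(j).
\]
Let $n\to\infty$ and use Lemma~\ref{lem:safe}.
\end{proof}

\begin{thm}\label{thm:upper}
Let $w$ be a memory bound with $\sum_n1/w(n)<\infty$, and let $\eps>0$. For every countable MDP with real rewards and every initial state, the following hold.
\begin{enumerate}
\item There is an $\eps$-optimal $\Det{w}$ strategy for $\MP$.
\item If $\MP$ has an optimal strategy, then it has an optimal $\Det{w}$ strategy.
\item There is an $\eps$-optimal $\Det{\max(w,C)}$ strategy for $\TP$, where the constant $C$ depends only on $w$ and $\eps$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), apply Lemma~\ref{lem:round} with $\delta=\eps/8$ and with $n_0$ so large that $\sum_{n>n_0}1/w(n)\le\eps/2$. Since (1) also applies to every shift $w(n+\cdot)$, Lemma~\ref{lem:opt} gives (2). For (3), dominated convergence yields a $C$ with $\sum_n1/\max(w(n),C)\le\eps/2$. Apply Lemma~\ref{lem:round} to $\max(w,C)$ with $n_0=0$ and $\delta=\eps/8$.
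\end{proof}

\subsection{Lower Bounds}

The strategy above loses up to $1/w(n)$ at step $n$ by rounding down. We will construct an MDP that forces a comparable loss. The estimate needed for this is independent of MDPs, and it is used again in Section~\ref{sec:bdd}.

\subsubsection{Following a Random Sum from Below}

\begin{defi}\label{def:scheme}
A \emph{scheme} consists of positive integers $m,R,N_1,\dots,N_m$ and an integer $D\ge4$ that is divisible by every $N_i$. Its set of \emph{inputs} is
\[
\Omega=\Bigl\{0,\tfrac1D,\dots,R-\tfrac1D\Bigr\}\times\prod_{i=1}^m\Bigl\{0,\tfrac1{N_i},\dots,1\Bigr\}.
\]
For $x=(x_0,\dots,x_m)\in\Omega$ let $X(x)=x_0+\dots+x_m$. Put
\[
H=\sum_{i=1}^m\frac1{N_i},\qquad \tau=\frac{m-H}2,\qquad \theta=D\log\Bigl(1+\frac4D\Bigr).
\]
Let $U$ be the product distribution on $\Omega$ under which $x_0$ is uniform and $N_ix_i$ is binomial with parameters $(N_i,1/2)$. The \emph{input distribution} is
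\[
\pi(x)=U(x)e^{\theta X(x)}/Z,\qquad\text{where } Z=\sum_xU(x)e^{\theta X(x)}.
\]
\end{defi}

We have $2\le\theta\le4$, and $e^{\theta a}$ is rational for $a\in\frac1D\Z$. Thus $\pi$ is a product distribution with positive rational probabilities. By its definition,
\begin{equation}\label{eq:tilt}
\sum_x\pi(x)e^{-\theta X(x)}=1/Z.
\end{equation}

Given sets $A_0,\dots,A_{m-1}\subseteq\R$, a \emph{lower track} of $x$ is a sequence of reals $a_0,\dots,a_m$ such that
\[
a_0\le x_0,\qquad a_{i-1}\in A_{i-1}\quad\text{and}\quad a_i\le a_{i-1}+x_i\qquad(1\le i\le m).
\]

\begin{lem}\label{lem:track}
Suppose that $|A_{i-1}|\le RN_i/4$ for $1\le i\le m$. Then there are a random input $\mathbf x\in\Omega$ and a real random variable $Y$, on a common finite probability space, with the following properties.
\begin{enumerate}
\item Every lower track of $\mathbf x$ satisfies $a_m\le Y$.
\item $\E[(\tau-Y)^+]\le\sqrt H/2$.
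\item Every function $f:\Omega\to(0,\infty)$ satisfies
\[
\sum_x\pi(x)f(x)\ \ge\ \frac1Z\exp\Bigl(\bigl(\tfrac34\theta-1\bigr)H+\E\bigl[\theta Y+\log f(\mathbf x)\bigr]\Bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The idea is to run a random walk $y_i$ that stays above all lower tracks. Whenever the tracks are forced to leave a gap below the walk, we add the size of the gap to the input but not to the walk.

Let $\mathbf x_0,z_1,\dots,z_m$ be independent, with $\mathbf x_0$ uniform on its range and $z_i$ binomial with parameters $(N_i-1,1/2)$. Put $y_0=\mathbf x_0$, $y_i=y_{i-1}+z_i/N_i$ and $Y=y_m$. For $1\le i\le m$ define
\[
\beta_i=\begin{cases}1&\text{if }A_{i-1}\cap(y_{i-1}-1/N_i,\ y_{i-1}]=\emptyset,\\0&\text{otherwise,}\end{cases}
\qquad\qquad \mathbf x_i=\frac{z_i+\beta_i}{N_i}.
\]

(1) We show $a_i\le y_i$ by induction. The case $i=0$ is clear. If $a_{i-1}\le y_{i-1}$, then $a_{i-1}\in A_{i-1}$ implies $a_{i-1}\le y_{i-1}-\beta_i/N_i$. Hence $a_i\le y_{i-1}-\beta_i/N_i+\mathbf x_i=y_i$.

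(2) The sum $\sum_iz_i/N_i$ has mean $\tau$ and variance at most $H/4$. Since $\mathbf x_0\ge0$, the claim follows from the Cauchy--Schwarz inequality.

(3) Given $z_1,\dots,z_m$, the variable $y_{i-1}$ is uniform on $RD$ points with spacing $1/D$. We have $\beta_i=0$ only if $y_{i-1}\in[a,a+1/N_i)$ for some $a\in A_{i-1}$. Each such interval contains at most $D/N_i$ of the points. So $\beta_i=0$ has probability at most $|A_{i-1}|/(RN_i)\le1/4$, and
\begin{equation}\label{eq:gain}
\E[X(\mathbf x)-Y]=\sum_{i=1}^m\frac{\E[\beta_i]}{N_i}\ge\frac34H.
\end{equation}

Let $Q$ be the law of $\mathbf x$. By induction, $\mathbf x_0,\dots,\mathbf x_{i-1}$ determine $y_{i-1}$ and $\beta_i$, and they are independent of $z_i$. So, conditionally on them, $N_i\mathbf x_i=j$ has probability $\binom{N_i-1}{j-\beta_i}2^{1-N_i}$. Dividing by $\binom{N_i}{j}2^{-N_i}$, we get
\[
\frac{Q(\mathbf x)}{U(\mathbf x)}=\prod_{i=1}^m\Lambda_i,\qquad\text{where }
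\Lambda_i=\begin{cases}2\mathbf x_i&\text{if }\beta_i=1,\\2(1-\mathbf x_i)&\text{if }\beta_i=0.\end{cases}
\]
In either case the conditional mean of $\Lambda_i$ is $1+1/N_i$. As $\log\Lambda_i\le\Lambda_i-1$, this gives
\begin{equation}\label{eq:cost}
\E\bigl[\log(Q(\mathbf x)/U(\mathbf x))\bigr]\le H.
\end{equation}
Finally, by Jensen's inequality,
\[
\sum_x\pi(x)f(x)\ge\E\Bigl[\frac{\pi(\mathbf x)}{Q(\mathbf x)}f(\mathbf x)\Bigr]
\ge\frac1Z\exp\E\Bigl[\theta X(\mathbf x)-\log\frac{Q(\mathbf x)}{U(\mathbf x)}+\log f(\mathbf x)\Bigr].
\]
Insert \eqref{eq:gain} and \eqref{eq:cost}.
\end{proof}

\subsubsection{$\eps$-optimal and Almost Surely Winning Strategies}

Fix a memory bound $w$ with $\sum_n1/w(n)=\infty$. To absorb constant factors, let
\[
\bar w(n)=w(n)\Bigl\lceil\sum_{i\le n}1/w(i)\Bigr\rceil.
\]
This is a memory bound with $\bar w(n)/w(n)\to\infty$. By the Abel--Dini theorem, $\sum_n1/\bar w(n)=\infty$. By monotonicity, also $\sum_t1/\bar w(3t)=\infty$.

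We construct an MDP $\M_w$ from rounds, which are grouped into phases and stages. In each round the player is paid a \emph{level}. The state then forgets the level, and the player has to \emph{claim} what it was. A claim that is too high is punished at once. A claim that is too low drags down the later levels, and so increases the risk of a penalty at the end of the phase.

\para{Rounds.}
Round $t\ge1$ lasts from time $3t-3$ to time $3t$. It has a finite set $I_t\subseteq\frac1D\Z$ of possible levels and claims, where $D$ belongs to the scheme of the current phase. Its transitions, labeled with their rewards, are
\[
d_{t-1,a}\xrightarrow{\quad0\quad}e_{t,c}\xrightarrow{\ \ +cB_t\ \ }q_t\xrightarrow{\ \ -a'B_t\ \ }d_{t,a'}\qquad(a\in I_{t-1},\ c,a'\in I_t).
\]
The random state $d_{t-1,a}$ records the previous claim and draws the level $c$ as specified below. Transitions of probability zero are omitted. The only controlled state of the round is $q_t$, where the player picks the claim $a'$. The initial state is $d_{0,0}$, with $I_0=\{0\}$.

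Let $\Theta_t$ be the maximum of $|T_{3t-3}|$ over all runs, and let $B_t=D(3t+\Theta_t)$. By induction, all rewards are integers. Call a time $n\ge1$ a \emph{dip} if $T_n\le-n$. By the choice of $B_t$, round $t$ contains a dip whenever $a'>c$ or $c=-1$. A run with infinitely many dips violates $\MP$.

\para{Phases.}
A phase has an integer parameter $g\ge64$. If it starts with round $t$, then its scheme is given by
\[
R=1,\qquad N_i=4\bar w(3(t+i-1)),\qquad D=2N_1\cdots N_m,
\]
where $m$ is the least integer for which $H\ge g$. Thus $g\le H\le g+1$. The phase consists of $m+2$ rounds, and it draws the coordinates of an input $x\sim\pi$ one at a time.
\begin{itemize}
\item For $0\le i\le m$, round $t+i$ has $I_{t+i}=\frac1D\Z\cap[0,i+1]$. Write $a_i$ for the claim in this round. The level is $x_0$ if $i=0$, and $a_{i-1}+x_i$ otherwise.
\item Round $t+m+1$ has $I_{t+m+1}=\{-1,0\}$. Its level is $-1$ with probability $\risk(a_m)$, and $0$ otherwise, where
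\[
\risk(a)=\min\bigl(1,e^{\theta(\tau-a)}\bigr).
\]
We call the level $-1$ a \emph{penalty}.
\end{itemize}
Since $\tau\in\frac1D\Z$, all probabilities are rational.

The \emph{weight} of the phase is $p=e^{\theta\tau}/Z$. Jensen's inequality gives $Z\ge e^{\theta m/2}$. Using $x_0<1$ and $\cosh u\le e^{u^2/2}$, we get $Z\le e^{\theta+\theta m/2+\theta^2H/8}$. Therefore
\begin{equation}\label{eq:weight}
e^{-4H-4}\le p\le e^{-H}.
\end{equation}

\para{Stages.}
The MDP runs through stages $g=64,65,\dots$. Stage $g$ consists of consecutive phases with parameter $g$. It ends as soon as the sum of their weights is at least $e^{-g/4}$. By \eqref{eq:weight}, this happens after finitely many phases, and the sum is then at most $2e^{-g/4}$.

\begin{lem}\label{lem:win}
Some strategy satisfies $\TP$ almost surely in $\M_w$.
\end{lem}

\begin{proof}
Always claim the true level. Then the total payoff is $0$ at the end of each round, and it is negative only during a penalty. In each phase $a_m=X(x)$. By \eqref{eq:tilt}, the probability of a penalty in the phase is at most $\sum_x\pi(x)e^{\theta(\tau-X(x))}=p$. The weights of all phases sum to at most $\sum_g2e^{-g/4}<\infty$. By the Borel--Cantelli lemma, there are almost surely only finitely many penalties.
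\end{proof}

\begin{lem}\label{lem:lose}
Every strategy in $\Rand{O(w)}$ satisfies $\MP$ with probability $0$ in $\M_w$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:derand}, it is enough to consider $\sigma\in\Det{Cw}$. Consider a phase that starts with a round $t$ so late that $Cw(n)\le\bar w(n)$ for all $n\ge 3t$. Condition on any history up to the start of the phase. The claims $a_0,\dots,a_m$ are then functions of the input $x$.

Let $A_i$ be the set of claims that $\sigma$ makes at $q_{t+i}$, over all its modes. Then
\[
|A_{i-1}|\le\bar w(3(t+i-1))=RN_i/4,
\]
so Lemma~\ref{lem:track} applies. Put $f(x)=1$ if one of the claims $a_0,\dots,a_m$ exceeds its level on input $x$, and $f(x)=\risk(a_m)$ otherwise. The conditional probability of a dip in this phase is at least $\sum_x\pi(x)f(x)$.

If no claim exceeds its level, then the claims form a lower track. As $\risk$ is nonincreasing and at most $1$, part (1) of Lemma~\ref{lem:track} gives $f(\mathbf x)\ge\risk(Y)$ in all cases. Hence
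\[
\theta Y+\log f(\mathbf x)\ge\theta\tau-\theta(\tau-Y)^+.
\]
Parts (2) and (3), together with $2\le\theta\le4$ and $H\ge64$, now yield
\[
\sum_x\pi(x)f(x)\ge p\exp\Bigl(\bigl(\tfrac34\theta-1\bigr)H-\tfrac12\theta\sqrt H\Bigr)\ge p\,e^{H/2-2\sqrt H}\ge p\,e^{g/4}.
\]
These lower bounds do not depend on the history, and they sum to at least $1$ over every sufficiently late stage. So, for any fixed late phase, the probability of seeing no dip from that phase onward is at most $\prod(1-pe^{g/4})=0$. Thus almost every run has infinitely many dips.
\end{proof}

Since $\TP\subseteq\MP$, Lemmas~\ref{lem:win} and~\ref{lem:lose} prove the following theorem.

\begin{thm}\label{thm:lower}
Let $w$ be a memory bound with $\sum_n1/w(n)=\infty$. There is a finitely branching MDP, with implicit step counter, integer rewards and rational probabilities, in which
\begin{itemize}
\item some strategy satisfies both $\MP$ and $\TP$ with probability $1$, and
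\item every strategy in $\Rand{O(w)}$ satisfies each of them with probability $0$.
\end{itemize}
\end{thm}

\subsubsection{Optimal Strategies for Total Payoff}

Part (2) of Theorem~\ref{thm:upper} has no counterpart for $\TP$. So, by the present measure, optimal strategies for $\TP$ are more complex than $\eps$-optimal ones.

\begin{prop}\label{prop:tpopt}
For every memory bound $w$ there is a finitely branching MDP with integer rewards in which $\TP$ has an optimal strategy, but none in $\Rand{O(w)}$.
\end{prop}

\begin{proof}
From a random state $s_t$, the run moves to $s_{t+1}$ or enters test $t$, each with probability $1/2$. It starts in $s_0$. Let $L_t=(t+1)w(t+3)$. Test $t$ draws $c\in[L_t]$ uniformly. It then pays reward $c$ on the way to a controlled state that does not depend on $c$ and is reached at time $t+3$. There the player picks $a\in[L_t]$ and receives reward $-a$. Finally, the run enters a loop with reward $0$ with probability $a/L_t$, and a loop with reward $-1$ otherwise. All other rewards are $0$.

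Given $c$, the choice $a$ wins with probability $a/L_t$ if $a\le c$, and with probability $0$ otherwise. So a strategy is optimal iff it always picks $a=c$. A $\Det{Cw}$ strategy cannot do this in a test $t\ge C$, because $L_t>Cw(t+3)$. Lemma~\ref{lem:derand} extends this to randomized strategies.
\end{proof}

\section{Bounded Rewards}\label{sec:bdd}

For $\MP$ with bounded rewards, the threshold drops from nearly linear to doubly logarithmic. Roughly, a counter with $w$ modes misjudges the mean payoff by a constant with probability $e^{-\Theta(w)}$. There are about $\log n$ time scales up to time $n$, and the errors must be summable over these scales.

\subsection{Upper Bounds}

By scaling, we may assume that $|r|\le1$. Fix a memory bound $w$ with $w(n)/\log\log n\to\infty$. Put $u_k=\lfloor(w(2^k)-1)/4\rfloor$, so that $u_k/\log k\to\infty$. Choose $k_0$ such that $u_k\ge1$ for all $k\ge k_0$. Let $n_0=2^{k_0}$, and define $T'_n$ by \eqref{eq:tprime}.

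For $n<n_0$ let $\Gamma_n=\{0\}$. For $k\ge k_0$ and $2^k\le n<2^{k+1}$ let
\[
h_k=2^k/u_k,\qquad \Gamma_n=h_k\Z\cap[-2^{k+1},2^{k+1}].
\]
Then $|\Gamma_n|\le w(n)$ for all $n$.

We define a random counter $c_n\in\Gamma_n$, with $c_n=0$ for $n\le n_0$. For $n\ge n_0$, let $\tilde c_{n+1}$ be the point of the convex hull of $\Gamma_{n+1}$ that is nearest to $c_n+r(s_n,s_{n+1})$. After the transition $s_n\to s_{n+1}$, round $\tilde c_{n+1}$ at random to one of the two adjacent points of $\Gamma_{n+1}$, so that the result $c_{n+1}$ has mean $\tilde c_{n+1}$.

\begin{lem}\label{lem:counter}
Under every strategy, including those that observe the counter, $(c_n-T_n)/n\to0$ almost surely.
\end{lem}

\begin{proof}
Let $\xi_n=c_n-\tilde c_n$ for $n>n_0$, and $\xi_n=0$ otherwise. Under every strategy, $W_n=\sum_{j\le n}\xi_j$ is a martingale.

Put $\Delta_n=c_n-T'_n$. Since $T'_{n+1}$ lies in the convex hull of $\Gamma_{n+1}$, the number $\tilde c_{n+1}-T'_{n+1}$ lies between $0$ and $\Delta_n$. Thus
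\[
\min(\Delta_n,0)+\xi_{n+1}\le\Delta_{n+1}\le\max(\Delta_n,0)+\xi_{n+1}.
\]
By induction, $W_n-\max_{j\le n}W_j\le\Delta_n\le W_n-\min_{j\le n}W_j$. So $|\Delta_n|\le2\max_{j\le n}|W_j|$.

Now let $k\ge k_0$ and $2^k\le n<2^{k+1}$. We have $|\xi_n|\le h_k$. The conditional variance of $\xi_n$ is at most $h_k$ times the distance from $\tilde c_n$ to $\Gamma_n$. If $n>2^k$, this distance is at most $1$, because $c_{n-1}\in\Gamma_n$. So the conditional variances over this range of $n$ sum to at most $2^kh_k+h_k^2\le2\cdot4^k/u_k$. For $0<\eta\le1$, Theorem~\ref{thm:freedman} gives
\[
\Pr\Bigl(\max_{2^k\le n<2^{k+1}}|W_n-W_{2^k-1}|\ge\eta2^k\Bigr)\le2e^{-\eta^2u_k/6}.
\]
This is summable in $k$ for every $\eta$. By the Borel--Cantelli lemma, the maximum is $o(2^k)$ almost surely. Summing over $k$ gives $\max_{j\le n}|W_j|=o(n)$. Finally, $|T_n-T'_n|\le n_0$.
\end{proof}

\begin{thm}\label{thm:bupper}
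Let $w$ be a memory bound with $w(n)/\log\log n\to\infty$. For every countable MDP with bounded real rewards, every initial state and every $\eps>0$, there is an $\eps$-optimal $\Det{w}$ strategy for $\MP$. If an optimal strategy exists, then one exists in $\Det{w}$.
\end{thm}

\begin{proof}
Encode the counter into an MDP $\widehat\M$ with initial state $(s_0,0,0)$. Its main states are the triples $(s,n,c)$ with $c\in\Gamma_n$, and such a state is controlled iff $s$ is. A transition $s\to s'$ of $\M$ becomes
\[
(s,n,c)\to(s,s',n,c)\to(s',n+1,c').
\]
The first transition is chosen as in $\M$. The middle state is random and performs the counter update. Both transitions have reward $c/(n+1)$.

By Lemma~\ref{lem:counter}, under every strategy, almost every run of $\widehat\M$ satisfies $\PP$ iff its projection to $\M$ satisfies $\MP$. Strategies of $\M$ can be played in $\widehat\M$, so the value of $\PP$ in $\widehat\M$ is at least $\val_{\MP}(s_0)$.

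Theorem~\ref{thm:pp} gives an $\eps$-optimal deterministic Markov strategy in $\widehat\M$. It may be taken to be MD, because the step counter is implicit in $\widehat\M$. Play it in $\M$, keeping $c_n$ as the mode. This is a $\Rand{w}$ strategy that attains at least $\val_{\MP}(s_0)-\eps$, and Lemma~\ref{lem:derand} makes it deterministic.

The hypothesis on $w$ also holds for every shift $w(n+\cdot)$. So Lemma~\ref{lem:opt} gives the claim about optimal strategies.
\end{proof}

\subsection{Lower Bounds}

We construct one MDP $\M_*$ that defeats every memory bound not covered by Theorem~\ref{thm:bupper}. It is a chain of gadgets $k=1,2,\dots$, and gadget $k$ starts at a fixed time $t_k$, with $t_1=0$. Each gadget pays out a random sum and then asks the player to claim it, to a precision governed by a parameter $K$.

The obstacle noted in \cite[Remark~6.9]{MM23} is that, with bounded rewards, the errors in the mean payoff may shrink as the gadgets get finer. We avoid it by letting every value of $K$ recur periodically.

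\para{Parameters.}
For gadget $k$, let $K$ be $4$ plus the exponent of $2$ in $k$, and let
\[
m=\Bigl\lfloor\frac{\log k}{8K}\Bigr\rfloor.
\]
If $m=0$, then the gadget is empty and $t_{k+1}=t_k$. Otherwise $k\ge e^{32}$, and the gadget uses the scheme
\[
N_1=\dots=N_m=D=K,\qquad R=Km,\qquad\text{so that }H=m/K.
\]
We have $0\le X\le R+m$, and hence $Z\le e^{4(K+1)m}\le e^{5Km}$. Also $U(x)\ge2^{-Km}/(K^2m)\ge e^{-3Km}$. Therefore
\begin{equation}\label{eq:single}
Z\le k\qquad\text{and}\qquad\pi(x)\ge e^{-8Km}\ge1/k\quad\text{for every }x\in\Omega.
\end{equation}
Put
\[
J=K(R+m),\qquad L=16(t_k+1),\qquad p_k=\frac1{k\lceil\log_2k\rceil^2},\qquad \risk(a)=p_kZe^{-\theta a}.
\]
By \eqref{eq:single}, $\risk(a)$ is a rational number in $(0,1)$ for all $a\in\frac1K\N$.

\para{The gadget.}
A random or controlled choice among $l$ alternatives is implemented by a tree of states of that kind. The tree has out-degree at most $2$, all its leaves are at depth $\lceil\log_2l\rceil\le l-1$, and its rewards are $0$. A nonempty gadget has three parts.
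\begin{enumerate}
\item \emph{Payment.} For $i=0,\dots,m$ in turn, $x_i$ is drawn from its marginal under $\pi$. A path follows, of length $KLR$ if $i=0$ and of length $KL$ otherwise. Its first $KLx_i$ transitions have reward $+1$, and the others have reward $0$. The paths for all values of $x_i$ end in one common state $g_i$, where the next choice begins.
\item \emph{Claim.} From $g_m$, the player chooses $a\in\frac1K\Z\cap[0,R+m]$. A path of length $JL$ follows. Its first $KLa$ transitions have reward $-1$, and the others have reward $0$.
\item \emph{Penalty.} A random transition with reward $0$ leads to one of two paths of length $4JL$, both of which end at the start of the next gadget. The \emph{penalty path} is taken with probability $\risk(a)$. It has $2JL$ rewards $-1$, followed by $2JL$ rewards $+1$. The other path has only rewards $0$.
\end{enumerate}

The step counter is implicit in $\M_*$. The gadget takes at most $2J+6JL+1$ steps. Since $20\le J\le\frac54K^2m$ and $L\ge16$, we get
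\begin{equation}\label{eq:length}
t_{k+1}+1\le7JL\le9K^2mL.
\end{equation}
Moreover $144K^2m\le144(Km)^2\le\frac94(\log k)^2\le k$. So $t_{k+1}+1\le k(t_k+1)$, and this also holds for empty gadgets. By induction,
\begin{equation}\label{eq:time}
t_{k+1}\le k!\le k^k.
\end{equation}
Infinitely many gadgets are nonempty, so $t_k\to\infty$.

Say that the player \emph{fails} in a gadget if $a>X(x)+H/8$ or the penalty path is taken. The total payoff at the start of the gadget is at most $t_k\le mL/16$. In the first case, the claim brings it down to at most $mL/16-KLH/8=-mL/16$. In the second case, it is at most $mL/16+JL-2JL\le-mL/16$ in the middle of the penalty path. By \eqref{eq:length}, a failure therefore produces a time $n$ within the gadget at which
\begin{equation}\label{eq:fail}
T_n/n\le-\frac1{144K^2}.
\end{equation}

\begin{lem}\label{lem:bwin}
Some strategy satisfies $\TP$ almost surely in $\M_*$.
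\end{lem}

\begin{proof}
Always claim $a=X(x)$. Then the total payoff is $0$ between gadgets, and it is negative only on penalty paths. By \eqref{eq:tilt}, the penalty in gadget $k$ has probability $p_k$. As $\sum_kp_k<\infty$, almost every run has only finitely many penalties.
\end{proof}

\begin{lem}\label{lem:local}
Consider a nonempty gadget $k$ and a strategy $\sigma\in\Det{w}$ with $w(t_{k+1})\le K^2m/4$. Given any history up to time $t_k$, the probability of failing in the gadget is at least $\min(1/k,\ p_ke^{H/4})$.
\end{lem}

\begin{proof}
Fix the history. The mode of $\sigma$ at $g_i$ is a function $\mu_i(x)$ of $x_0,\dots,x_i$. For $i\ge1$ it is determined by $\mu_{i-1}(x)$ and $x_i$. The claim $\cl(x)$ is determined by $\mu_m(x)$. If $\cl(x)>X(x)+H/8$ for some input $x$, then the probability of failing is at least $1/k$ by \eqref{eq:single}. So assume that
\begin{equation}\label{eq:noover}
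\cl(x)\le X(x)+H/8\qquad\text{for all }x\in\Omega.
\end{equation}

Label each mode by the least sum that leads to it. That is, define
\[
a_i(x)=\min\{x'_0+\dots+x'_i : x'\in\Omega,\ \mu_i(x')=\mu_i(x)\},
\]
and let $A_i$ be the range of $a_i$. Then $|A_i|\le w(t_{k+1})\le RK/4$.

Clearly $a_0(x)\le x_0$. Appending $x_i$ to a minimizing prefix for $a_{i-1}(x)$ leads to the mode $\mu_i(x)$, so $a_i(x)\le a_{i-1}(x)+x_i$. Hence $a_0(x),\dots,a_m(x)$ is a lower track of $x$. Applying \eqref{eq:noover} to a minimizer for $a_m(x)$, which has the same claim as $x$, gives $\cl(x)\le a_m(x)+H/8$.

Now use Lemma~\ref{lem:track} with $f(x)=\risk(\cl(x))$. By part (1), $\cl(\mathbf x)\le Y+H/8$, so
\[
\theta Y+\log f(\mathbf x)\ge\log(p_kZ)-\theta H/8.
\]
By part (3) and $\theta\ge2$, the probability of the penalty is
\[
\sum_x\pi(x)f(x)\ge p_k\exp\bigl((\tfrac58\theta-1)H\bigr)\ge p_ke^{H/4}.\qedhere
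\]
\end{proof}

\begin{thm}\label{thm:blower}
There is an MDP with rewards in $\{-1,0,1\}$, branching degree at most $2$, rational probabilities and implicit step counter, in which
\begin{itemize}
\item some strategy satisfies both $\MP$ and $\TP$ with probability $1$, and
\item for every memory bound $w$ with $\liminf_n w(n)/\log\log n<\infty$, every strategy in $\Rand{O(w)}$ satisfies each of them with probability $0$.
\end{itemize}
In particular, a step counter plus finite memory does not suffice for $\MP$ with bounded rewards.
\end{thm}

\begin{proof}
We take $\M_*$. The first claim is Lemma~\ref{lem:bwin}. For the second, constant factors can be absorbed into $w$. So by Lemma~\ref{lem:derand} it is enough to consider $\sigma\in\Det{w}$.

Choose an integer $C\ge1$ such that $w(n)\le C\log\log n$ for infinitely many $n$. For each such $n$, let $j$ satisfy $t_j\le n<t_{j+1}$. This gives arbitrarily large indices $j$. By \eqref{eq:time}, $w(t_j)\le C\log\log(j^j)\le2C\log j$. Hence, if $j$ is large,
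\begin{equation}\label{eq:window}
w(t_{k+1})\le4C\log k\qquad\text{for all $k$ with }j/2\le k<j.
\end{equation}

Fix $K=256C$. The gadgets with this parameter form an arithmetic progression with difference $2^{K-3}$. For all sufficiently large $k$ in the progression we have $m\ge\log k/(16K)$, and therefore
\[
\frac{K^2m}4\ge4C\log k\qquad\text{and}\qquad p_ke^{H/4}\ge p_k\,k^{1/(64K^2)}\ge\frac1k.
\]
Let $G$ be the set of these $k$ that also satisfy $w(t_{k+1})\le4C\log k$. By Lemma~\ref{lem:local}, $\sigma$ fails in each gadget $k\in G$ with probability at least $1/k$, whatever the preceding history.

By \eqref{eq:window}, for arbitrarily large $j$ the set $G$ contains at least $2^{2-K}j-1$ elements of $[j/2,j)$. Their reciprocals sum to at least $2^{2-K}-1/j$. So $\sum_{k\in G}1/k=\infty$, and every tail of the product $\prod_{k\in G}(1-1/k)$ is $0$. Thus $\sigma$ almost surely fails in infinitely many gadgets with the same parameter $K$. By \eqref{eq:fail}, $\liminf T_n/n\le-1/(144K^2)$ almost surely, which violates both $\MP$ and $\TP$.
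\end{proof}

\section{Conclusion and Outlook}

Given a step counter, $\eps$-optimal strategies for the mean payoff and total payoff objectives never need an exact reward counter. A number of modes $w(n)$ suffices for them precisely when $\sum_n1/w(n)$ converges. For mean payoff with bounded rewards, it suffices precisely when $w(n)/\log\log n\to\infty$.

Two cases are not determined by our results. For $\eps$-optimal strategies for total payoff with bounded rewards, we only know that the threshold lies between those of Theorems~\ref{thm:blower} and~\ref{thm:upper}. Also, the MDPs of Theorem~\ref{thm:lower} have finite but unbounded branching degree. Replacing their choices by binary trees lengthens the rounds, so the exact threshold for binary branching with arbitrary rewards may be somewhat lower.

\begin{thebibliography}{KMST21}

\bibitem[Fre75]{Fre75}
D.~A. Freedman. On tail probabilities for martingales. \emph{Annals of Probability} 3(1):100--118, 1975.

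\bibitem[GKM10]{GKM10}
P.~Gopalan, A.~Klivans and R.~Meka. Polynomial-time approximation schemes for knapsack and related counting problems using branching programs. arXiv:1008.3187, 2010.

\bibitem[HIN25]{HIN25}
K.~A. Hansen, R.~Ibsen-Jensen and A.~Neyman. Stochastic games with limited public memory. arXiv:2505.02623, 2025.

\bibitem[KMST21]{KMST21}
S.~Kiefer, R.~Mayr, M.~Shirmohammadi and P.~Totzke. Transience in countable MDPs. In \emph{CONCUR 2021}, LIPIcs 203. Full version on arXiv.

\bibitem[MM22]{MM22}
R.~Mayr and E.~Munday. Strategy complexity of limsup and liminf threshold objectives in countable MDPs, with applications to optimal expected payoffs. arXiv:2211.13259, 2022.

\bibitem[MM23]{MM23}
R.~Mayr and E.~Munday. Strategy complexity of point payoff, mean payoff and total payoff objectives in countable MDPs. \emph{Logical Methods in Computer Science} 19(1):16:1--16:43, 2023. arXiv:2203.07079.

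\bibitem[Mor78]{Mor78}
R.~Morris. Counting large numbers of events in small registers. \emph{Communications of the ACM} 21(10):840--842, 1978.

\bibitem[MZ13]{MZ13}
R.~Meka and D.~Zuckerman. Pseudorandom generators for polynomial threshold functions. \emph{SIAM Journal on Computing} 42(3):1275--1301, 2013.

\bibitem[NY20]{NY20}
J.~Nelson and H.~Yu. Optimal bounds for approximate counting. arXiv:2010.02116, 2020.

\bibitem[Put94]{Put94}
M.~L. Puterman. \emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}. Wiley, 1994.

\bibitem[Wan24]{Wan24}
Y.~Wang. Tight streaming lower bounds for deterministic approximate counting. arXiv:2406.12149, 2024.

\end{thebibliography}

\end{document}
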